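\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pre}{{\sf Pre}}
\newcommand{\Open}{{\sf Open}}
\newcommand{\Free}{{\sf Free}}
\newcommand{\Col}{{\sf Col}}

\title{Classifying Locally Checkable Problems \\ on Rooted Regular Trees Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\sloppy
\maketitle
\pagestyle{plain}

\begin{abstract}
A locally checkable problem on rooted regular trees is a finite list of the
allowed ways to label a node and its children. The distributed complexity of
a solvable problem is $O(1)$, $\Theta(\log^* n)$, $\Theta(\log n)$, or
$n^{\Theta(1)}$ rounds. The last class can be recognized in polynomial time.
For the other three, the known algorithms take exponential time, and
membership in P and in PSPACE was open. We determine the complexity of all
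three questions, for every number $\delta \geq 2$ of children per node.
We show that
(a) solvability in $O(1)$ rounds and in $O(\log^* n)$ rounds are NP-complete,
and having complexity exactly $\Theta(\log^* n)$ and exactly $\Theta(\log n)$
are DP-complete and coNP-complete respectively;
(b) a problem with $s$ labels can be classified in time $2^s$ up to a
polynomial factor, and not in time $2^{o(s/\log s)}$ under the exponential
time hypothesis;
(c) for fixed $\delta$, a problem that is solvable in constant time is solvable
in $O(s^2 \log s \log^* s)$ rounds, and $\Omega(s^2)$ rounds may be necessary.
\end{abstract}

\section{Introduction}

Locally checkable labeling problems (LCL) are graph problems whose solutions
can be verified by inspecting a bounded neighborhood of every
node~\cite{NS95}. They include vertex coloring, maximal matching, and maximal
independent set. Since an LCL has a finite description, one can ask for a
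\emph{classifier}, that is a program that reads the description and returns the
number of communication rounds needed to solve the problem in a network of $n$
nodes. No classifier exists for general graphs~\cite{NS95}, and constant-time
solvability was recently shown undecidable even on unrooted trees~\cite{Und26}.
On paths and cycles, classification takes polynomial time if the nodes have no
input~\cite{CSS23}, and it is decidable but PSPACE-hard if they
do~\cite{BBCORS19}. On trees of bounded degree it is EXPTIME-hard~\cite{Chang20}.

In this paper, we consider \emph{rooted regular trees} without inputs, where
every internal node has $\delta$ children. The hardness results above do not
apply, as they encode computations in the inputs or in the irregular shape of
the tree. Balliu, Brandt, Chang, Olivetti, Studen\'y, Suomela, and
Tereshchenko~\cite{Rooted} proved that the complexity of a solvable problem is
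then $O(1)$, $\Theta(\log^* n)$, $\Theta(\log n)$, or $n^{\Theta(1)}$, and they
gave a classifier that runs in exponential time. They left open whether
classification is in P, and whether it is in PSPACE~\cite[Table~1]{Rooted}.
All classes above $\Theta(\log n)$ can now be recognized in polynomial
time~\cite{Efficient}. For the two boundaries below $\Theta(\log n)$, to the
best of our knowledge, the exponential bound has not been improved and no
hardness result is known.

We show that both boundaries are NP-complete, already for binary trees.
Moreover, it is NP-hard to tell apart any two of the classes $O(1)$,
$\Theta(\log^* n)$, and $\Theta(\log n)$. The results are listed in
Table~\ref{tab:results}. The reduction uses few labels, and it shows that the
running time $2^s$ of our classifier, for $s$ labels, is optimal up to a
logarithmic factor in the exponent under the exponential time hypothesis (ETH).

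\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\ The round complexity is\ \ & \ Previously~\cite{Rooted,Efficient}\ \ & This paper \\
\hline
\ $O(1)$                     & in EXPTIME & NP-complete \\
\ $O(\log^* n)$              & in EXPTIME & NP-complete \\
\ $\Theta(\log^* n)$         & in EXPTIME & DP-complete \\
\ $\Theta(\log n)$           & in EXPTIME & \ coNP-complete\ \ \\
\ $O(\log n)$, or $\Theta(n^{1/k})$\ \ & in P & \\
\hline
\end{tabular}
\end{center}
\caption{Complexity of classification on rooted $\delta$-ary trees, for every
$\delta \geq 2$.\label{tab:results}}
\end{table}

We also bound the constants hidden in the two lowest classes. For fixed
$\delta$, a problem in these classes is solvable in respectively
$O(s^2 \log s \log^* s)$ and $O(s^2 \log s \log^* n)$ rounds, and some
constant-time problems need $\Omega(s^2)$ rounds. We know of no earlier bound
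that is polynomial in~$s$.

Two ideas from synchronization underlie these results. First, the certificates
of~\cite{Rooted} are families of labeled trees that have different roots and the
same leaves, and they are found there by exploring sets of labels. We show that,
once the labels to be used are chosen, it suffices to explore \emph{pairs}. This
is an analogue of \v{C}ern\'y's criterion for synchronizing
automata~\cite{Cerny64} and of its version for games~\cite{FMV13}, with the
difference that here many pairs can be merged in parallel. Second, the choice of
the labels is hard. We give every literal of a formula a periodic schedule of
logarithmic length, such that two labels can be merged when their schedules are
open at the same time. Complementary literals can miss each other forever, while
all other pairs meet whatever their phases are.

\section{Locally Checkable Problems on Rooted Trees}\label{sec:def}

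\subsection{Problems}

A \emph{problem} $\Pi = (\delta,\Sigma,C)$ consists of an integer
$\delta \geq 2$, a set $\Sigma$ of $s \geq 2$ \emph{labels}, and a set $C$ of
\emph{configurations} $a : b_1 \dots b_\delta$ with \emph{parent} $a \in \Sigma$
and \emph{children} $b_i \in \Sigma$. The children may be written in any order.
The set $C$ is given as a list, and $\abs{\Pi}$ is the size of the description.
A \emph{tree} is a finite rooted tree in which every node has $0$ or $\delta$
children. A labeling of a tree is \emph{correct} if the labels of every internal
node and of its children form a configuration. The leaves are unconstrained.

A configuration is \emph{in} a set $S \subseteq \Sigma$ if all its labels belong
to $S$. The set $S$ is \emph{closed} if it is nonempty and every $a \in S$ is the
parent of a configuration in $S$. The directed graph $G_S$ has vertex set $S$, and
an edge from $a$ to $b$ if some configuration in $S$ has parent $a$ and a child~$b$.

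\subsection{Distributed complexity}

In the LOCAL model, the $n$ nodes of a tree have distinct identifiers in
$\{1,\dots,n^c\}$ for a constant $c \geq 1$. Each node knows $n$ and which
neighbor is its parent, and it must output its own label. A deterministic
algorithm runs in $T$ rounds if the output of a node depends only on $n$ and on
its \emph{view}, which is the ball of radius $T$ around it together with the
identifiers. In the CONGEST model, the nodes exchange messages of $O(\log n)$ bits
in each round. The \emph{port} of a node is the rank of its identifier among its
siblings. We use the following results.

\begin{theorem}[\cite{Rooted}]\label{theo:known}
Let $\Pi = (\delta,\Sigma,C)$ be a problem.
\begin{enumerate}
\item If $\Pi$ is solvable on all trees, then its complexity is $O(1)$,
$\Theta(\log^* n)$, $\Theta(\log n)$, or $n^{\Theta(1)}$. The class is the same in
LOCAL and CONGEST, for deterministic and for randomized algorithms.
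\item Whether $\Pi$ is solvable in $O(\log n)$ rounds is decidable in polynomial time.
\item If $\Sigma$ is closed, and $G_\Sigma$ is strongly connected and has a loop,
then $\Pi$ is solvable in $O(\log n)$ rounds.
\end{enumerate}
\end{theorem}

The third item is a special case of the criterion of path-flexibility
in~\cite[Section~5]{Rooted}. By the first item, we consider only deterministic
algorithms.

\subsection{Decision problems}

For each row of Table~\ref{tab:results}, the \emph{classification problem} is to
decide, given $\Pi$, whether its complexity is as stated. Our upper bounds hold when
$\delta$ is part of the input, and our lower bounds hold for every fixed
$\delta \geq 2$. The class DP consists of the intersections of a language in NP with
a language in coNP. It is DP-complete to decide, given 3-CNF formulas $\varphi$ and
$\psi$, whether $\varphi$ is satisfiable and $\psi$ is not~\cite{PY84}.

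\section{Merging Labels}\label{sec:merge}

Let $S$ be closed. A set $X \subseteq S$ \emph{merges in $t$ steps} (within $S$) if
there are correct labelings $\lambda_a$ ($a \in X$) of the complete tree of height
$t$ such that
$(i)$ all labels belong to $S$,
$(ii)$ the root has label $a$ in $\lambda_a$, and
$(iii)$ all the $\lambda_a$ agree on the leaves.
Then $X$ also merges in $t+1$ steps, as every leaf can be extended by a
configuration in~$S$. For $X = S$ and $t \geq 1$, the family $(\lambda_a)$ is a
uniform certificate for $O(\log^* n)$ solvability in the sense of~\cite{Rooted}.

We say that $S$ is \emph{mergeable} if it is closed and every \emph{pair} of its
labels merges in some number of steps. A mergeable set $S$ is \emph{anchored} if
$G_S$ is strongly connected and has a loop.

\paragraph{Predecessors.}
Given $P \subseteq S \times S$, let $\Pre(P)$ be the set of pairs $(a,b)$ for which
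there are configurations $a : a_1 \dots a_\delta$ and $b : b_1 \dots b_\delta$ in $S$,
in some order of the children, with $(a_i,b_i) \in P$ for all $i$. Let $D$ be the
diagonal of $S \times S$. An induction on $t$ shows that
\[
\{a,b\} \text{ merges in $t$ steps if and only if } (a,b) \in \Pre^t(D).
\]
This is the description of synchronized reachability by iterated predecessors,
as in~\cite{DMS14}, applied to pairs of labels. For an arbitrary target the iterates
can run through exponentially many sets. For the diagonal they are increasing.

\begin{lemma}\label{lem:pairs}
It is decidable in polynomial time whether a given set $S$ is mergeable, and whether
it is anchored. In a mergeable set, every pair merges in $\binom{s}{2}$ steps.
\end{lemma}

\begin{proof}
Closedness and the conditions on $G_S$ are checked directly. If $S$ is closed then
$D \subseteq \Pre(D)$. Since $\Pre$ is monotone, the sets $\Pre^t(D)$ form an
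increasing sequence of symmetric relations, which is stationary from
$t = \binom{s}{2}$ on. The set $S$ is mergeable if and only if the limit is
$S \times S$. To compute $\Pre(P)$, test for every two configurations in $S$ whether
$P$ contains a perfect matching between their children.
\qed
\end{proof}

\begin{lemma}\label{lem:all}
A mergeable set $S$ merges in $d = s^2 \lceil \log_2 s \rceil$ steps.
\end{lemma}

\begin{proof}
Let $t = \binom{s}{2}$. We show by induction on $k$ that every $X \subseteq S$ with
$\abs{X} \leq 2^k$ merges in $kt$ steps. The case $k=0$ is trivial. For $k>0$,
partition $X$ into at most $2^{k-1}$ groups of size at most two. By
Lemma~\ref{lem:pairs} each group merges in $t$ steps, which defines the labelings
$\lambda_a$ ($a \in X$) down to depth $t$. At a node $v$ of depth $t$, the set
$X_v = \{\lambda_a(v) \mid a \in X\}$ has at most one element per group. Hence it
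merges in $(k-1)t$ steps, by labelings $\mu^v_b$ ($b \in X_v$). Extend each
$\lambda_a$ below $v$ by $\mu^v_b$ where $b = \lambda_a(v)$. The resulting labelings
are correct and agree on the leaves.
\qed
\end{proof}

\section{Round Complexity}\label{sec:rounds}

In this section, we show that mergeable sets characterize solvability in
$O(\log^* n)$ rounds, and that anchored sets characterize solvability in $O(1)$
rounds. In view of Lemma~\ref{lem:all}, the qualitative statements are a
reformulation of the criteria in~\cite[Sections~6 and~7]{Rooted}. We give full proofs
because we need bounds on the number of rounds in both directions.

\subsection{From algorithms to mergeable sets}

\begin{lemma}\label{lem:necessary}
If $\Pi$ is solvable in $o(\log n)$ rounds, then it has a mergeable set. If $\Pi$ is
solvable in a constant number $T$ of rounds, then it has an anchored set in which
every pair merges in $2T+1$ steps.
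\end{lemma}

\begin{proof}
Consider the complete tree of height $h$, with $n$ nodes, and let $T$ be the running
time for this $n$. Since $T = o(\log n)$, for large $h$ we have $h \geq 4T+4$, and $n$
is at least three times the size of any ball of radius $3T+1$. A node is \emph{inner}
if its depth is between $T+1$ and $h-T-1$. The balls of radius $T$ around inner nodes
are all isomorphic. So every view of an inner node can be placed at any other inner
node, and completed to an assignment of identifiers. Let $S$ be the set of outputs on
such views. Fix a node $u$ of depth $T+1$. Its descendants at distance at most $2T+2$
are inner. In particular, placing at $u$ a view with output $a$ gives a configuration
in $S$ with parent $a$. Thus $S$ is closed.

Let $a,b \in S$ be the outputs on views $V_a$ and $V_b$. Build two instances, with $V_a$
and $V_b$ respectively at $u$. Give to the descendants of $u$ at distance
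$T+1,\dots,3T+1$ the same identifiers in both instances, none of which occurs in $V_a$
or $V_b$. Each descendant at distance $2T+1$ has the same view in the two instances,
and thus the same output. Therefore $\{a,b\}$ merges in $2T+1$ steps, and $S$ is
mergeable.

Next, take a view $V_c$, with output $c$, that shares no identifier with $V_a$ or $V_b$.
Placing $V_a$ at $u$ and $V_c$ at a descendant at distance $2T+1$ gives a path from $a$
to $c$ in $G_S$. A path from $c$ to $b$ is obtained in the same way. Hence $G_S$ is
strongly connected.

For constant $T$, we find a loop by a Ramsey argument as in~\cite{NS95}. Fix a branch
$v_0 v_1 v_2 \dots$ from the root $v_0$. The \emph{bush} of $v_i$ consists of $v_i$ and
of its descendants at distance at most $T$ that are not in the subtree of $v_{i+1}$.
The bushes of $v_1,\dots,v_{2T+2}$ are disjoint and isomorphic, and their size $\beta$
does not depend on $n$. Form $\lfloor n/\beta \rfloor$ disjoint blocks of $\beta$
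identifiers, and fill the bush of $v_i$ with the block number $z_i$, in the same manner
for all $i$. There is a function $f$ with values in $S$ such that $v_{T+1}$ outputs
$f(z_1,\dots,z_{2T+1})$ and $v_{T+2}$ outputs $f(z_2,\dots,z_{2T+2})$. By Ramsey's
theorem, if $n$ is large then these values are equal for some $z_1 < \dots < z_{2T+2}$.
This gives a loop in $G_S$.
\qed
\end{proof}

A constant number of rounds may have to be quadratic in $s$. The example is based on
Wielandt's graph~\cite{Wielandt50}.

\begin{lemma}\label{lem:wielandt}
For all $\delta \geq 2$ and $s \geq 3$, there is a problem with $s$ labels that has an
anchored set, and that cannot be solved on all trees in fewer than $s^2/4 - O(s)$ rounds.
\end{lemma}

\begin{proof}
Let $q = s-1$ and $\Sigma = \{0,\dots,q\}$. Let $W$ be the graph with edges
$j \to j+1$ for $0 \leq j < q$, $q \to 0$, and $q \to 1$. The configurations are
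$a : b \dots b$ for every edge $a \to b$ of $W$, and $0 : 0\,1 \dots 1$. The graph $W$
is strongly connected and has cycles of the coprime lengths $q$ and $q+1$. So from any
two vertices there are walks of equal length to a common vertex. Labeling the levels
of a tree along these walks shows that $\Sigma$ is mergeable, and the last
configuration makes it anchored.

Every closed set contains $1,\dots,q$. Assume that $\{\lfloor q/2 \rfloor, q\}$ merges
in $t$ steps, and descend from the root as long as the two labelings differ. At most one
of the two current labels is $0$, and if so we move to a child where it becomes $1$. We
obtain two walks in $W$, of the same length at most $t$, with the same endpoint. Modulo
$q$, the edge $q \to 0$ preserves the label and all other edges add $1$. So the numbers of
uses of $q \to 0$ in the two walks differ by $\lfloor q/2 \rfloor$ modulo $q$, and one walk
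uses this edge at least $\lfloor q/2 \rfloor$ times. Two uses are at least $q+1$ steps
apart, hence $t \geq (\lfloor q/2 \rfloor - 1)(q+1)$. By Lemma~\ref{lem:necessary}, this
is a lower bound on $2T+1$ for every $T$-round algorithm.
\qed
\end{proof}

\subsection{From mergeable sets to algorithms}

The algorithms label the tree from the root downwards, and merge all labels below
certain marked nodes. A node can then recover its label from its recent ancestors, as
in coupling from the past~\cite{PW96}. The marks come from a standard construction of
ruling sets on a line.

\begin{lemma}\label{lem:markers}
Let $L$ be a power of two and $\chi \geq 2$. There is a number $R = O(L \log^* \chi)$ with
$R \geq 2L$, and a translation-invariant rule with the following property. Given a set
$A \subseteq \Z$, colored with $\chi$ colors so that distinct positions at distance at most
$L$ have distinct colors, the rule selects $M \subseteq A$ such that:
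\begin{enumerate}
\item distinct positions of $M$ are at distance greater than $L$;
\item every position of $A$ is at distance less than $2L$ from $M$;
\item whether $i \in M$ depends only on $A$ and the colors in $[i-R,i+R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $A$. For $j = 0,\dots,\log_2 L$, link the remaining positions that are at
distance at most $2^j$, and keep a maximal independent set of the resulting graph. Before
stage $j$ all distances exceed $2^{j-1}$, so this graph is a union of properly colored
paths, directed from left to right. A maximal independent set is computed in
$O(\log^* \chi)$ rounds on these paths~\cite{CV86}, that is with radius
$O(2^j \log^* \chi)$ on $\Z$. After stage $j$ all distances exceed $2^j$, and every position
removed at this stage is within $2^j$ of a kept one. Summing over $j$ gives the result.
\qed
\end{proof}

For constant time, we break symmetry with the ports of the ancestors and use the loop where
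their sequence is periodic. This idea is from~\cite[Section~7]{Rooted}, and is related to
Krieger's marker lemma~\cite{Krieger82}.

\begin{lemma}\label{lem:sufficient}
A problem with a mergeable set is solvable in $O(s^2 \log s \log^* n)$ rounds. A problem
with an anchored set is solvable in $O(s^2 \log s \log^* (s\delta))$ rounds. Both bounds
hold in the CONGEST model.
\end{lemma}

\begin{proof}
Let $S$ be the given set, and let $(\lambda_b)_{b \in S}$ merge $S$ in $d$ steps as in
Lemma~\ref{lem:all}. We number the children of each node in these labelings by
$1,\dots,\delta$, and identify these numbers with ports. Let $L$ be the least power of two
with $L \geq d$. We identify the nodes of a branch with consecutive integers, increasing
downwards.

\smallskip\noindent\emph{Marks.}
In the first case (mergeable set), let $A$ consist of all nodes of the branch, colored by
their identifiers. In the second case (anchored set), let $x_i$ be the port of node $i$,
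with $x_i = 1$ at and above the root, and let $w_i = x_{i-L} \dots x_i$. Let $A$ consist of
the nodes $i$ such that $w_i \neq w_{i-p}$ for all $1 \leq p \leq L$, and color $i$ by $w_i$.
In both cases Lemma~\ref{lem:markers} applies, with $\chi = n^c$ and $\chi = \delta^{L+1}$
respectively. Node $i$ is \emph{marked} if $i - R \in M$. This depends only on $i$ and its
ancestors, and thus not on the branch. Marked nodes on a branch are more than $d$ apart.

\smallskip\noindent\emph{Predictions.}
In the second case, a node $i \notin A$ \emph{predicts} its child with port $x_{i+1-p}$,
where $p \geq 1$ is least such that $w_i = w_{i-p}$. Nodes of $A$ predict their child with
port~$1$. We claim that if $i$ and $i+1$ are both outside $A$, then $i+1$ is the predicted
child of $i$. Indeed, let $w_{i+1} = w_{i+1-p'}$ with $1 \leq p' \leq L$. Using in turn this
equality, then $w_i = w_{i-p}$, and then the first equality again, we get
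\[
x_{i+1} = x_{i+1-p'} = x_{i+1-p'-p} = x_{i+1-p}.
\]

\noindent\emph{The labeling.}
Give the root a fixed label of $S$. The children of an internal node $v$ are labeled as follows.
\begin{itemize}
\item Assume that there is a marked node $u$ among $v$ and its ancestors at distance less than
$d$. It is unique; let $b$ be its label. Use the configuration of $\lambda_b$ at the position
given by the ports from $u$ to $v$.
\item Otherwise, use a \emph{default} configuration in $S$ for the label of $v$. In the first
case, any fixed one will do. In the second case, let $a$ be a fixed vertex with a loop in $G_S$.
Use a fixed configuration that has a child label one step closer to $a$ in $G_S$ (or equal to
$a$, if $v$ has label $a$), and give that label to the predicted child.
\end{itemize}
The labels within distance $d$ below a marked node are a copy of some $\lambda_b$, so the first
rule is consistent and the labeling is correct.

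\smallskip\noindent\emph{Locality.}
Let $K = R + 2L + 2d + s$, and consider a node $v$, at position $0$ on the branch from the root
to $v$. If its depth is less than $K$, it simulates the labeling from the root. Otherwise, we
find a node $y \in [-K,0]$ whose label is known to $v$ and that has no marked proper ancestor at
distance less than $d$. Then $v$ can simulate the labeling from $y$.

If some $u \in [-K,-d]$ is marked, take $y = u + d$. Its label is a leaf label common to all the
$\lambda_b$, and so it is determined by the ports from $u$ to $y$.

If no such node is marked, then $M$ is disjoint from $[-K-R,-d-R]$. By Lemma~\ref{lem:markers}
and $R \geq 2L$, the set $A$ is disjoint from
\[
I = [-K+d,\,-d-R-2L],
\]
which consists of $s+1$ nodes. This is impossible in the first case. In the second case, all
nodes of $I$ use the default configuration, and each of the $s$ steps in $I$ goes to the
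predicted child. Hence the last node of $I$ has label $a$, and we take it as $y$.

Thus $v$ needs only the identifiers and ports of its $O(R)$ nearest ancestors. It receives them
in $O(R)$ rounds if every node passes them to its children, one per round. Finally
$R = O(d \log^* \chi)$, where $\log^* \chi$ is $O(\log^* n)$ in the first case and
$O(\log^*(s\delta))$ in the second.
\qed
\end{proof}

Lemmas~\ref{lem:necessary}, \ref{lem:wielandt}, and~\ref{lem:sufficient} together give the
following theorem.

\begin{theorem}\label{theo:rounds}
For problems with $s$ labels on rooted $\delta$-ary trees:
\begin{enumerate}
\item (Characterization). A problem is solvable in $O(\log^* n)$ rounds if and only if it has a
mergeable set, and in $O(1)$ rounds if and only if it has an anchored set.
\item (Rounds). In these two cases, respectively $O(s^2 \log s \log^* n)$ and
$O(s^2 \log s \log^*(s\delta))$ rounds suffice. Some problems that are solvable in $O(1)$ rounds
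need $\Omega(s^2)$ rounds.
\end{enumerate}
\end{theorem}

We do not know whether the logarithmic factors in $s$ can be removed.

\section{Complexity of Classification}\label{sec:hardness}

By Theorem~\ref{theo:rounds} and Lemma~\ref{lem:pairs}, a set of labels is a witness for fast
solvability that can be checked in polynomial time. In this section we prove the matching lower
bound, by a reduction from 3-SAT. Fix $\delta \geq 2$, and a 3-CNF formula $\varphi$ with
nonempty clauses $\gamma_1,\dots,\gamma_m$ over variables $X_1,\dots,X_N$, where
$2 \leq N \leq 3m$. Clause indices are read modulo $m$.

\subsection{Schedules}

Let $k \geq 3$ be least such that $\binom{k}{\lfloor k/2 \rfloor} \geq kN$, so $k = O(\log N)$.
A subset of $\Z_k$ has at most $k$ translates. Hence we can find, by enumeration in polynomial
time, sets $B_1,\dots,B_N \subseteq \Z_k$ of size $\lfloor k/2 \rfloor$ none of which is a
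translate of another. As they have the same size,
\begin{equation}\label{eq:code}
B_i + r \not\subseteq B_{i'} \quad \text{for all } i \neq i' \text{ and } r \in \Z_k.
\end{equation}
We combine this code with two disjoint difference sets modulo $7$. Difference sets are used in a
similar way to build cyclic quorum systems~\cite{LW97}. Let $P = \{1,2,4\}$ and $Q = \{3,5,6\}$.
In $\Z_7$ we have
\begin{equation}\label{eq:diff}
P - P = Q - Q = \Z_7 \quad \text{and} \quad P - Q = Q - P = \Z_7 \setminus \{0\}.
\end{equation}
The \emph{schedule} of a literal is the following subset of $\Z_{7k}$:
\begin{align*}
\Open(X_i)      &= \{t \mid t \bmod 7 \in P\} \cup \{7b \mid b \in B_i\}, \\
\Open(\lnot X_i) &= \{t \mid t \bmod 7 \in Q\} \cup \{7b \mid b \in \Z_k \setminus B_i\}.
\end{align*}
One open phase is set aside: let $e(\ell) = 1$ if the literal $\ell$ is positive, let
$e(\ell) = 3$ if it is negative, and let $\Free(\ell) = \Open(\ell) \setminus \{e(\ell)\}$.

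\begin{lemma}\label{lem:schedules}
Let $\ell$ and $\ell'$ be literals, possibly equal.
\begin{enumerate}
\item If $\ell$ and $\ell'$ are complementary, then $\Open(\ell) \cap \Open(\ell') = \emptyset$.
\item Otherwise, for every $r \in \Z_{7k}$ there is $t \in \Free(\ell)$ with $t + r \in \Free(\ell')$.
\item Any seven consecutive elements of $\Z_{7k}$ include one of $\Free(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item holds by definition. For the third, take the element that is $2$ modulo $7$ if
$\ell$ is positive, and the one that is $5$ modulo $7$ if $\ell$ is negative.

For the second item, assume first that the literals have the same sign or that $7$ does not divide
$r$. By~\eqref{eq:diff}, there is a residue modulo $7$ such that all $k$ elements $t$ with this
residue satisfy $t \in \Open(\ell)$ and $t + r \in \Open(\ell')$. At most two of them have
$t = e(\ell)$ or $t + r = e(\ell')$, and $k \geq 3$.

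In the remaining case, up to exchanging the literals and negating $r$, we have $\ell = X_i$ and
$\ell' = \lnot X_{i'}$ with $i \neq i'$, and $r = 7r'$. By~\eqref{eq:code} there is $b \in B_i$
with $b + r' \notin B_{i'}$. Take $t = 7b$, and note that $e(\ell)$ and $e(\ell')$ are not
multiples of~$7$.
\qed
\end{proof}

\subsection{The reduction}

We construct a problem $\Pi_\varphi$. Its labels are the triples $(j,\ell,t)$ where $\ell$ is a
literal of the clause $\gamma_j$, and the \emph{phase} $t$ belongs to $\{-7,\dots,7k-1\}$. We
identify the nonnegative phases with $\Z_{7k}$. The \emph{successor} of $x = (j,\ell,t)$ is
$x^+ = (j,\ell,t+1)$ if $t < 7k-1$, and $x^+ = (j,\ell,0)$ otherwise. The configurations with
parent $x$ depend on its type.
\begin{itemize}
\item The label $x$ is \emph{rigid} if $t \geq 0$ and $t \notin \Open(\ell)$. Its only
configuration is
\[ x : x^+ \, x^+ \dots x^+. \]
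\item The label $x$ is a \emph{link} if $t = e(\ell)$. Its configurations are
\[ x : x^+ \, y \dots y \quad \text{for all } y = (j+1,\ell',-7) \text{ with } \ell' \in \gamma_{j+1}. \]
\item The label $x$ is \emph{free} if $t < 0$ or $t \in \Free(\ell)$. Its configurations are
\[ x : x^+ \, y_2 \dots y_\delta \quad \text{for all labels } y_2,\dots,y_\delta. \]
\end{itemize}
There are at most $3m(7k+7) = O(m \log N)$ labels, and for fixed $\delta$ the construction takes
polynomial time.

Every label passes its successor to at least one child. The links force a closed set to contain a
literal of every clause, and the rigid labels keep complementary literals apart.

\begin{lemma}\label{lem:sound}
If $\Pi_\varphi$ has a mergeable set, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $S$ be mergeable. Since $S$ is closed, $x \in S$ implies $x^+ \in S$. Say that $(j,\ell)$
\emph{occurs} if $S$ contains some label $(j,\ell,t)$. Then $S$ contains $(j,\ell,t)$ for all
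$t \in \Z_{7k}$. One of these labels is a link, and so $(j+1,\ell')$ occurs for some $\ell'$. As
$S$ is nonempty, a literal of every clause occurs. It remains to show that no two of the occurring
literals are complementary.

Assume that $(j,\ell)$ and $(j',\ell')$ occur with complementary literals, and let
\[
Z = \{((j,\ell,t),(j',\ell',t)) \mid t \in \Z_{7k}\} \subseteq S \times S.
\]
Let $(x,z) \in Z$. By Lemma~\ref{lem:schedules}, one of $x$ and $z$ is rigid, and it passes its
successor to all children. The other passes its successor to at least one child. Thus for any
configurations of $x$ and $z$, in any order, some child receives the pair $(x^+,z^+) \in Z$. It
follows that if a relation is disjoint from $Z$, then so is its image under $\Pre$. Since the
diagonal $D$ is disjoint from $Z$, so are all the sets $\Pre^i(D)$. No pair in $Z$ merges, a
contradiction.
\qed
\end{proof}

For the converse, two free labels merge at once, and the schedules bring any two compatible labels
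to be free together. A link may replace a label before this happens. The negative phases then keep
the new label free long enough to meet the other one.

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $\Pi_\varphi$ has an anchored set.
\end{lemma}

\begin{proof}
Fix a satisfying assignment and a true literal $\ell_j$ in each clause $\gamma_j$. Let $S$ consist
of the labels $(j,\ell_j,t)$ for all $j$ and $t$. Each $x \in S$ has a \emph{standard}
configuration in $S$. For a link it is the one with $y = (j+1,\ell_{j+1},-7)$, and for the other
labels it is $x : x^+ \dots x^+$. Hence $S$ is closed. From every label, the successors lead to a
free label, which has an edge in $G_S$ to all labels of $S$, including itself. So $G_S$ is
strongly connected and has a loop.

Two free labels $x,z \in S$ merge in one step, since both are parents of a configuration with
children $x^+ z^+ \dots z^+$. Now take any two labels of $S$. Label the infinite $\delta$-ary tree
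twice, starting from these labels at the root and using the standard configurations. We claim that
every branch has a node of depth at most $7k+13$ where both labels are free. The pair at such a node
merges, and the pair at a node merges if the pairs at all its children do. So the claim implies that
the pair at the root merges, and that $S$ is anchored.

Along a branch we read two sequences of labels. At each step, a sequence either moves to the
successor, or it \emph{jumps} from a link to a label of phase $-7$. Any seven consecutive labels in
a sequence include a free one. This is clear if one of them has a negative phase. Otherwise they have
the same literal and consecutive phases in $\Z_{7k}$, and Lemma~\ref{lem:schedules} applies. We
consider two cases.

$(a)$ One sequence jumps, and arrives in phase $-7$ at a depth $i \leq 7k+7$. Then it is free at the
seven depths $i,\dots,i+6$, and the other sequence is free at one of them.

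$(b)$ Neither sequence jumps up to depth $7k+7$. Then at the depths $7,\dots,7k+6$, each sequence
keeps its literal and runs through all phases of $\Z_{7k}$, and the difference $r$ between the two
phases is constant. Both literals are true, so they are not complementary. By
Lemma~\ref{lem:schedules}, both labels are free at one of these depths.
\qed
\end{proof}

\begin{corollary}\label{cor:gap}
The complexity of $\Pi_\varphi$ is $O(1)$ if $\varphi$ is satisfiable, and $\Theta(\log n)$ otherwise.
\end{corollary}

\begin{proof}
The set of all labels is closed. Its graph is strongly connected and has a loop, since every label
leads to a free label. By Theorem~\ref{theo:known}, the problem is solvable in $O(\log n)$ rounds.
By Lemmas~\ref{lem:sound} and~\ref{lem:complete} and Theorem~\ref{theo:rounds}, it is solvable in
$O(1)$ rounds if $\varphi$ is satisfiable, and it is not solvable in $O(\log^* n)$ rounds otherwise.
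In the latter case the complexity is $\Theta(\log n)$, again by Theorem~\ref{theo:known}.
\qed
\end{proof}

We can now state the complexity of classification.

\begin{theorem}\label{theo:main}
For problems on rooted $\delta$-ary trees, with $\delta \geq 2$ either fixed or part of the input:
\begin{enumerate}
\item (Complexity). Solvability in $O(1)$ rounds and solvability in $O(\log^* n)$ rounds are
NP-complete. Having complexity $\Theta(\log^* n)$ is DP-complete, and having complexity
$\Theta(\log n)$ is coNP-complete.
\item (Gaps). For any two of the classes $O(1)$, $\Theta(\log^* n)$, and $\Theta(\log n)$, it is
NP-hard to decide whether a problem is in the lower one, given that it is in one of the two.
\item (Time). The four questions of the first item can be decided in time
$2^s \cdot \abs{\Pi}^{O(1)}$. Under ETH, none can be decided in time
$2^{o(s/\log s)} \cdot \abs{\Pi}^{O(1)}$.
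\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{theo:rounds} and Lemma~\ref{lem:pairs}, solvability in $O(1)$ and in $O(\log^* n)$
rounds can be decided by guessing a set $S \subseteq \Sigma$, or by trying all $2^s$ sets. By
Theorem~\ref{theo:known}, the complexity is $\Theta(\log^* n)$ if and only if it is $O(\log^* n)$ and
not $O(1)$. It is $\Theta(\log n)$ if and only if it is $O(\log n)$, which is decidable in polynomial
time, and not $O(\log^* n)$. This gives all upper bounds.

For the lower bounds, let $\Col$ be the problem of properly coloring a tree with three colors. Any two
colors merge in one step, by giving the third color to all children, and there is no loop. So $\Col$
has complexity $\Theta(\log^* n)$. We use two operations. The \emph{product} $\Pi \otimes \Col$ has
pairs as labels, and its configurations are those that project to a configuration of each factor.
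Solving it amounts to solving both factors, so its complexity is the larger of the two. The \emph{sum}
$\Pi \oplus \Pi'$ is the disjoint union of the labels and of the configurations. Labels from different
summands never merge, so the mergeable and the anchored sets of the sum are those of the summands.
With Corollary~\ref{cor:gap}, we obtain the following complexities.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & \ $\varphi$ satisfiable\ \ & \ $\varphi$ unsatisfiable\ \ \\
\hline
\ $\Pi_\varphi$                  & $O(1)$ & $\Theta(\log n)$ \\
\ $\Pi_\varphi \oplus \Col$\ \   & $O(1)$ & $\Theta(\log^* n)$ \\
\ $\Pi_\varphi \otimes \Col$\ \  & $\Theta(\log^* n)$ & $\Theta(\log n)$ \\
\hline
\end{tabular}
\end{center}
This proves the second item, as well as NP-hardness and coNP-hardness in the first. For DP-hardness,
the problem $(\Pi_\varphi \otimes \Col) \oplus \Pi_\psi$ has complexity $\Theta(\log^* n)$ if and only
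if $\varphi$ is satisfiable and $\psi$ is not.

Finally, under ETH no algorithm decides 3-SAT with $m$ clauses in time $2^{o(m)}$~\cite{IPZ01}. The
three problems in the table have size polynomial in $m$ and $s = O(m \log m)$ labels, so
$s/\log s = O(m)$. For each of the four questions, the answer on one of these problems determines
whether $\varphi$ is satisfiable. The lower bound on time follows.
\qed
\end{proof}

\paragraph{Remark.}
On rooted regular trees, a problem has constant locality in the SLOCAL model, or in the deterministic
or randomized online-LOCAL model, if and only if it is solvable in $O(\log^* n)$ rounds in the LOCAL
model~\cite{Dhar24}. By Theorem~\ref{theo:main}, deciding constant locality is NP-complete in these
models as well.

\end{document}
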